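\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}

\title{A reflection argument for the $\ell_{2,\infty}$ perturbation\\
of singular subspaces under Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Lyu and Wang on the
$\ell_{2,\infty}$-norm perturbation of the $r$ leading singular vectors of an
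arbitrary matrix under Gaussian noise. The off-diagonal block of the perturbed
projector is a Lipschitz function of the noise, and it changes sign under a
reflection that preserves the law of the noise. Gaussian concentration then
gives the theorem, with no series expansion and no distinction between low-rank
and full-rank matrices. For full-rank matrices, the argument also improves the
factor $r+\sqrt{r\log n}$ to $\sqrt r+\sqrt{\log n}$. Along the way, we obtain
the exact $\sin\Theta$ formula of Lyu and Wang from a one-line identity.
\end{abstract}

\section{Introduction}

Spectral methods for clustering, denoising and dimension reduction represent
each data point by a row of a matrix of singular vectors. These vectors are
computed from a noisy observation $\wt A=A+\Delta A$ of the matrix $A$ of
interest, so one needs to know how far the noise can move them.

The classical theorems of Davis and Kahan \cite{DK} and Wedin \cite{Wedin}
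control the rotation of a subspace as a whole. To control every data point, one
needs the largest Euclidean norm of a row of the error, that is, its
$\ell_{2,\infty}$-norm. Entrywise and row-wise bounds have been obtained through
concentration of spectral projectors \cite{KX,XZ}, Procrustean decompositions
\cite{CTP}, leave-one-out arguments \cite{AFWZ} and isotropic local laws
\cite{KWang}.

For Gaussian noise, Lyu and Wang \cite[Theorem 2.1]{LW} proved an
$\ell_{2,\infty}$ bound whose only hypothesis is one singular value gap. The
rank and the condition number of $A$ are unrestricted. Their proof starts from
an exact $\sin\Theta$ formula \cite[Theorem 3.1]{LW} and iterates it into an
infinite series, which is then estimated term by term.

In this paper, we prove both results from scratch, and the $\ell_{2,\infty}$
bound in a stronger form. Besides elementary linear algebra, we use only Weyl's
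inequality and three textbook facts about Gaussian variables, stated in
Section~\ref{sec:proofs}. The proof combines two existing ideas: the
concentration of truncated spectral projectors, due to Koltchinskii and Lounici
\cite{KL} and Koltchinskii and Xia \cite{KX}, and a sign symmetry of the kind
used by Fan, Wang, Wang and Zhu \cite{FWWZ} for distributed principal component
analysis.

\section{The $\ell_{2,\infty}$-norm bound on singular vectors}\label{sec:result}

\subsection{Statement of the bound}

We begin with the notation. Let $A$ and $\wt A=A+\Delta A$ be real $n\times m$
matrices, let $1\le r\le\min\{n,m\}$, and split their full singular value
decompositions (SVDs) after the $r$th singular value:
\begin{equation}\label{eq:svd}
A=U_1\Sigma_1V_1^T+U_2\Sigma_2V_2^T,\qquad
\wt A=\wt U_1\wt\Sigma_1\wt V_1^T+\wt U_2\wt\Sigma_2\wt V_2^T .
\end{equation}
Thus $U=[U_1,U_2]$ and $V=[V_1,V_2]$ are orthogonal,
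$\Sigma_1=\operatorname{diag}(\sigma_1,\dots,\sigma_r)$, and the
$(n-r)\times(m-r)$ diagonal matrix $\Sigma_2$ carries the remaining singular
values. We order them as $\sigma_1\ge\sigma_2\ge\cdots$, with $\sigma_i=0$ for
$i>\min\{n,m\}$. The same conventions apply to $\wt A$. Put
\[
\delta=\sigma_r-\sigma_{r+1},\qquad \bar n=\max\{n,m\}.
\]
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the
Frobenius norm, $\|M\|_{2,\infty}=\max_i\|e_i^TM\|$ for the largest row norm,
and $\mathbb O_r$ for the group of $r\times r$ orthogonal matrices. Note that
$\|MN\|_{2,\infty}\le\|M\|_{2,\infty}\|N\|$.

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times m}$ be a fixed matrix and let $\Delta A$ have i.i.d.\
$N(0,\sigma^2)$ entries. If $\delta>21\sigma\sqrt{\bar n}$, then with
probability at least $1-4/n^2$,
\begin{equation}\label{eq:main}
\min_{Q\in\mathbb O_r}\|\wt U_1-U_1Q\|_{2,\infty}
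\le 13\,\|U_1\|_{2,\infty}\frac{\sigma^2\bar n}{\delta^2}
+2\sigma\,\frac{\sqrt r+\sqrt{6\log n}}{\delta}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{LW} has the same hypotheses, including the constant $21$.
Its conclusion is that, with probability at least $1-c/n^2$, the left side of
\eqref{eq:main} is at most
\[
c_1\|U_1\|_{2,\infty}\frac{\sigma^2\bar n}{\delta^2}
+c_2\sigma\frac{R(r,n)}{\delta},\qquad
R(r,n)=\begin{cases}\sqrt r+\sqrt{\log n}&\text{if $A$ has rank $r$},\\
r+\sqrt{r\log n}&\text{otherwise},\end{cases}
\]
for absolute constants $c,c_1,c_2$. Theorem~\ref{thm:main} implies both cases,
and in the second case it reduces the last term by a factor of $\sqrt r$.
\end{remark}

Substituting $\sigma/\delta<1/(21\sqrt n)$ in \eqref{eq:main} gives the
following bound for incoherent subspaces.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, suppose that
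$\|U_1\|_{2,\infty}\le\mu\sqrt{r/n}$ for some $\mu\ge1$. Then, whatever the rank
of $A$, with probability at least $1-4/n^2$,
\[
\min_{Q\in\mathbb O_r}\|\wt U_1-U_1Q\|_{2,\infty}
\le\frac{\mu\sqrt r+\sqrt{\log n}}{\sqrt n}.
\]
\end{corollary}

The corresponding statements for right singular vectors follow by transposition.

\subsection{Comparison with earlier proofs}

To our knowledge, \cite{LW} contains the only earlier proof of such a bound in
this generality. Table~\ref{tab:compare} sets it beside ours. The main obstacle
in \cite{LW} is that the terms of the series contain the denominators
$\wt\sigma_j^2-\sigma_i^2$, which depend on the noise. When $\Sigma_2\ne0$, each
denominator is expanded in a further series to recover independence. We treat
the projector $\wt U_1\wt U_1^T$ as a single function of the noise, so this
dependence never has to be untangled.

\begin{table}[ht]
\centering\small
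\begin{tabular}{l|l|l}
\hline
 & Proof in \cite{LW} & This paper\\
\hline
Expansions & Neumann series, then series for its denominators & none\\
Union bound & over rows, columns and all terms of both series & over rows\\
Rank of $A$ & separate arguments for rank $r$ and higher rank & one argument\\
$R(r,n)$ in general & $r+\sqrt{r\log n}$ & $\sqrt r+\sqrt{\log n}$\\
\hline
\end{tabular}
\caption{The two proofs of the $\ell_{2,\infty}$ bound.}\label{tab:compare}
\end{table}

The closest work in method is \cite{KX}, which follows \cite{KL}. It treats the
projector associated with one singular value, of multiplicity $\nu$ and at
distance $g$ from the rest of the spectrum. The error is split into a linear
term and a remainder, and Gaussian concentration is applied to a truncation of
the remainder. The mean then requires a separate theorem, which bounds the bias
outside the leading block by $C\nu\sigma^2\sqrt{\bar n}/g^2$. Our observation is
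that Theorem~\ref{thm:main} needs only the off-diagonal block of the projector,
and that this block has mean exactly zero. Both the splitting and the bias
estimate can therefore be dropped.

The mean vanishes by symmetry. For sample covariance matrices,
\cite[Theorem 2]{FWWZ} uses sign changes to show that the expected empirical
projector is diagonal in the population eigenbasis, and credits \cite{CCH} with
an independent result in the Gaussian case. Our reflection is a two-sided
version of that device. In the additive model, L\"offler, Zhang and Zhou
\cite{LZZ} use rotations to show that the component of a perturbed singular
vector in the null space of $A$ has a uniformly distributed direction. That
argument suits the case $\Sigma_2=0$. In general, a rotation of the trailing
singular subspace changes $A$, whereas our reflection always fixes it.

Other methods cover settings that we do not. For example, \cite{AFWZ} allows
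non-Gaussian noise, and \cite{KWang} allows much smaller gaps, with hypotheses
and bounds that depend on the rank of $A$.

\section{The exact $\sin\Theta$ formula and a Lipschitz bound}\label{sec:formula}

The nonzero singular values of $U_2^T\wt U_1$, and also those of $U_1^T\wt U_2$,
are the sines of the nonzero principal angles between the ranges of $U_1$ and
$\wt U_1$. The formula of Lyu and Wang expresses these matrices through
$\Delta A$. In this section $\Delta A$ is arbitrary, and $\circ$ denotes the
entrywise product.

\begin{theorem}[Theorem 3.1 in \cite{LW}]\label{thm:formula}
Suppose either that $(a,b)=(1,2)$ and $\sigma_r>\wt\sigma_{r+1}$, or that
$(a,b)=(2,1)$ and $\wt\sigma_r>\sigma_{r+1}$. Then
\begin{align*}
U_a^T\wt U_b&=F_U^{ab}\circ\bigl(U_a^T(\Delta A)\wt V_b\wt\Sigma_b^T
+\Sigma_aV_a^T(\Delta A)^T\wt U_b\bigr),\\
V_a^T\wt V_b&=F_V^{ab}\circ\bigl(V_a^T(\Delta A)^T\wt U_b\wt\Sigma_b
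+\Sigma_a^TU_a^T(\Delta A)\wt V_b\bigr).
\end{align*}
Here $F_U^{ab}$ and $F_V^{ab}$ have the sizes of the respective left sides.
Their $(i,j)$ entry is $(\wt\sigma_{r+j}^2-\sigma_i^2)^{-1}$ in the first case
and $(\wt\sigma_j^2-\sigma_{r+i}^2)^{-1}$ in the second.
\end{theorem}

The only consequence we need is a version of Wedin's theorem \cite{Wedin}. We
include its proof to keep the paper self-contained.

\begin{lemma}\label{lem:wedin}
If $g=\min\{\sigma_r-\wt\sigma_{r+1},\,\wt\sigma_r-\sigma_{r+1}\}>0$, then
\[
\|\wt U_1\wt U_1^T-U_1U_1^T\|
=\max\{\|U_2^T\wt U_1\|,\|U_1^T\wt U_2\|\}\le\frac{\|\Delta A\|}{g}.
\]
\end{lemma}

\section{Proof of the main results}\label{sec:proofs}

Section~\ref{sec:det} proves the two deterministic statements above.
Section~\ref{sec:reduce} reduces Theorem~\ref{thm:main} to an estimate for one
row, and Section~\ref{sec:key} proves that estimate.

We use Weyl's inequality $|\sigma_i(A+H)-\sigma_i(A)|\le\|H\|$ and the following
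facts. Let $\Delta A$ have i.i.d.\ $N(0,\sigma^2)$ entries, let
$h:\R^{n\times m}\to\R$ be $L$-Lipschitz for the Frobenius norm, and let
$t\ge0$. Then
\begin{align}
\Var h(\Delta A)&\le L^2\sigma^2,\label{eq:poincare}\\
\Prob\bigl(h(\Delta A)>\E h(\Delta A)+L\sigma t\bigr)&\le e^{-t^2/2},
\label{eq:conc}\\
\Prob\bigl(\|\Delta A\|>\sigma(\sqrt n+\sqrt m+t)\bigr)&\le e^{-t^2/2}.
\label{eq:norm}
\end{align}
These are the Gaussian Poincar\'e inequality \cite[Section 3.7]{BLM}, the
Gaussian concentration inequality \cite[Theorem 5.6]{BLM}, and the standard
bound on the norm of a Gaussian matrix \cite[Theorem II.13]{DS}.

\subsection{Proof of Theorem \ref{thm:formula} and Lemma \ref{lem:wedin}}
\label{sec:det}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Multiply the identity
$\wt A\wt A^T-AA^T=(\Delta A)\wt A^T+A(\Delta A)^T$ by $U_a^T$ on the left and
by $\wt U_b$ on the right. With $Y=U_a^T\wt U_b$, \eqref{eq:svd} gives
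\begin{equation}\label{eq:sylvester}
Y\wt\Sigma_b\wt\Sigma_b^T-\Sigma_a\Sigma_a^TY
=U_a^T(\Delta A)\wt V_b\wt\Sigma_b^T+\Sigma_aV_a^T(\Delta A)^T\wt U_b .
\end{equation}
The $(i,j)$ entry of the left side is $Y_{ij}/(F_U^{ab})_{ij}$, which proves the
first formula. The second formula is the first one applied to $A^T$ and
$\wt A^T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wedin}]
Take $(a,b)=(2,1)$ in \eqref{eq:sylvester} and multiply on the right by
$\wt\Sigma_1^{-2}$. With $\rho=\sigma_{r+1}/\wt\sigma_r<1$, we get
\[
\|Y\|\le\rho^2\|Y\|+(1+\rho)\frac{\|\Delta A\|}{\wt\sigma_r},
\qquad\text{so}\qquad
\|U_2^T\wt U_1\|=\|Y\|\le\frac{\|\Delta A\|}{(1-\rho)\wt\sigma_r}
\le\frac{\|\Delta A\|}{g}.
\]
Exchanging $A$ and $\wt A$ gives the same bound for $\|U_1^T\wt U_2\|$. The
equality in the lemma follows from
\[
U^T(\wt U_1\wt U_1^T-U_1U_1^T)\wt U
=\begin{pmatrix}0&-U_1^T\wt U_2\\U_2^T\wt U_1&0\end{pmatrix}.\qedhere
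\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:reduce}

Write $\wt P=\wt U_1\wt U_1^T$. We first express the error through the
off-diagonal block of $\wt P$. The rotation and the term with $s^2$ below are
the usual ones; see \cite{CTP} and \cite[Section 4.2]{LW}.

\begin{proposition}\label{prop:align}
If $s=\|U_2^T\wt U_1\|<1$, then
\[
\min_{Q\in\mathbb O_r}\|\wt U_1-U_1Q\|_{2,\infty}
\le s^2\|U_1\|_{2,\infty}
+\frac{\|U_2U_2^T\wt PU_1\|_{2,\infty}}{\sqrt{1-s^2}}.
\]
\end{proposition}

\begin{proof}
Let $W=U_1^T\wt U_1$. Since $W^TW=I-(U_2^T\wt U_1)^T(U_2^T\wt U_1)$, the
singular values of $W$ lie in $[\sqrt{1-s^2},1]$. Replacing all of them by $1$
gives $Q\in\mathbb O_r$ with $\|W-Q\|\le1-\sqrt{1-s^2}\le s^2$. Since
$\wt PU_1=\wt U_1W^T$, we have
\[
\wt U_1-U_1Q=U_1(W-Q)+U_2U_2^T\wt PU_1\,(W^T)^{-1}.
\]
Now take $\ell_{2,\infty}$-norms.
\end{proof}

It remains to control the rows of $U_2U_2^T\wt PU_1$. We state the required
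estimate, deduce the theorem, and then prove the estimate.

\begin{lemma}\label{lem:row}
In the setting of Theorem~\ref{thm:main}, let $L=7/(5\delta)$, and fix $x$ in
the range of $U_2$ with $\|x\|\le1$. Then for every $t\ge0$,
\[
\Prob\Bigl(\|\Delta A\|\le\delta/7\ \text{ and }\
\|U_1^T\wt Px\|>L\sigma(\sqrt r+t)\Bigr)\le e^{-t^2/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eq:norm} with $t=\sqrt{\bar n}$, and apply Lemma~\ref{lem:row} with
$t=\sqrt{6\log n}$ to the $n$ vectors $x=U_2U_2^Te_i$. Outside an event of
probability at most $e^{-\bar n/2}+n\cdot n^{-3}\le4/n^2$, we have
\[
\|\Delta A\|\le3\sigma\sqrt{\bar n}<\frac\delta7,\qquad
\|U_2U_2^T\wt PU_1\|_{2,\infty}
\le\frac{7\sigma}{5\delta}\bigl(\sqrt r+\sqrt{6\log n}\bigr).
\]
By Weyl's inequality, Lemma~\ref{lem:wedin} then applies with $g\ge6\delta/7$,
so that
\[
s=\|U_2^T\wt U_1\|\le\frac{7\sigma\sqrt{\bar n}}{2\delta}<\frac16 .
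\]
Proposition~\ref{prop:align} now gives \eqref{eq:main}, because $(7/2)^2<13$ and
$\frac75\cdot\frac{6}{\sqrt{35}}<2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:row}}\label{sec:key}

\begin{proof}
\emph{Step 1: the row is a Lipschitz function of the noise.}
Let $\mathcal K=\{H\in\R^{n\times m}:\|H\|\le\delta/7\}$. By Weyl's inequality,
\[
\sigma_r(A+H)-\sigma_{r+1}(A+H')\ge5\delta/7=1/L
\qquad\text{for all }H,H'\in\mathcal K.
\]
Hence, for $H\in\mathcal K$, the orthogonal projector $P(H)$ onto the span of
the $r$ leading left singular vectors of $A+H$ is uniquely defined.
Lemma~\ref{lem:wedin}, applied to $A+H$ and $A+H'$, gives
\[
\|P(H)-P(H')\|\le L\|H-H'\|\le L\|H-H'\|_F .
\]
Let $\pi(H)$ be the point of $\mathcal K$ nearest to $H$ in the Frobenius norm.
Since $\mathcal K$ is closed and convex, $\pi$ is well defined and $1$-Lipschitz
for that norm. Therefore
\[
f:\R^{n\times m}\to\R^r,\qquad f(H)=U_1^TP(\pi(H))\,x,
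\]
is bounded and $L$-Lipschitz, and $f(\Delta A)=U_1^T\wt Px$ whenever
$\|\Delta A\|\le\delta/7$.

\medskip\noindent
\emph{Step 2: it has mean zero.}
Define two symmetric orthogonal matrices and a linear map by
\[
J_U=U_1U_1^T-U_2U_2^T,\qquad J_V=V_1V_1^T-V_2V_2^T,\qquad T(H)=J_UHJ_V .
\]
The map $T$ is an isometry for the Frobenius norm, so $T(\Delta A)$ has the same
law as $\Delta A$. It also maps $\mathcal K$ onto itself, so it commutes with
$\pi$. Moreover, it fixes $A$:
\[
T(A)=U_1\Sigma_1V_1^T+(-U_2)\Sigma_2(-V_2)^T=A .
\]
Thus $A+T(H)=J_U(A+H)J_V$, and so $P(T(H))=J_UP(H)J_U$ for $H\in\mathcal K$.
Since $U_1^TJ_U=U_1^T$ and $J_Ux=-x$, every $H\in\R^{n\times m}$ satisfies
\[
f(T(H))=U_1^TJ_U\,P(\pi(H))\,J_Ux=-f(H).
\]
It follows that $\E f(\Delta A)=0$.

\medskip\noindent
\emph{Step 3: concentration.}
Each of the $r$ coordinates $f_j$ is $L$-Lipschitz and has mean zero, so
\eqref{eq:poincare} gives
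\[
\bigl(\E\|f(\Delta A)\|\bigr)^2\le\E\|f(\Delta A)\|^2
=\sum_{j=1}^r\Var f_j(\Delta A)\le rL^2\sigma^2 .
\]
Applying \eqref{eq:conc} to the $L$-Lipschitz function $h=\|f\|$, we obtain
$\Prob\bigl(\|f(\Delta A)\|>L\sigma(\sqrt r+t)\bigr)\le e^{-t^2/2}$. By Step 1,
this event contains the event in the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFWZ} E.~Abbe, J.~Fan, K.~Wang and Y.~Zhong.
Entrywise eigenvector analysis of random matrices with low expected rank.
\emph{Ann. Statist.} 48 (2020). arXiv:1709.09565.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CTP} J.~Cape, M.~Tang and C.~E.~Priebe.
The two-to-infinity norm and singular subspace geometry with applications to
high-dimensional statistics. \emph{Ann. Statist.} 47 (2019). arXiv:1705.10735.

\bibitem{CCH} T.-L.~Chen, D.~D.~Chang, S.-Y.~Huang, H.~Chen, C.~Lin and W.~Wang.
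Integrating multiple random sketches for singular value decomposition.
Preprint, 2016.

\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366.
North-Holland, 2001.

\bibitem{DK} C.~Davis and W.~M.~Kahan.
The rotation of eigenvectors by a perturbation. III.
\emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem{FWWZ} J.~Fan, D.~Wang, K.~Wang and Z.~Zhu.
Distributed estimation of principal eigenspaces.
\emph{Ann. Statist.} 47 (2019). arXiv:1702.06488.

\bibitem{KL} V.~Koltchinskii and K.~Lounici.
Asymptotics and concentration bounds for bilinear forms of spectral projectors
of sample covariance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52
(2016). arXiv:1408.4643.

\bibitem{KX} V.~Koltchinskii and D.~Xia.
Perturbation of linear forms of singular vectors under Gaussian noise.
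In \emph{High Dimensional Probability VII}. Birkh\"auser, 2016.
arXiv:1506.02764.

\bibitem{LZZ} M.~L\"offler, A.~Y.~Zhang and H.~H.~Zhou.
Optimality of spectral clustering in the Gaussian mixture model.
\emph{Ann. Statist.} 49 (2021). arXiv:1911.00538.

\bibitem{LW} H.~Lyu and R.~Wang.
An exact $\sin\Theta$ formula for matrix perturbation analysis and its
applications. arXiv:2011.07669.

\bibitem{KWang} K.~Wang.
Analysis of singular subspaces under random perturbations. arXiv:2403.09170.

\bibitem{Wedin} P.-\AA.~Wedin.
Perturbation bounds in connection with singular value decomposition.
\emph{BIT} 12 (1972), 99--111.

\bibitem{XZ} D.~Xia and F.~Zhou.
The sup-norm perturbation of HOSVD and low rank tensor denoising.
\emph{J. Mach. Learn. Res.} 20 (2019). arXiv:1707.01207.

\end{thebibliography}
\end{document}
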